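\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\mi}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SP}[2]{\langle #1,#2\rangle}
\newcommand{\Ex}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the mean field limit\\ for the Hamiltonian Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

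\begin{document}
\maketitle

\begin{abstract}
\noindent
The Vlasov equation lifts to a Hamiltonian equation for complex functions on phase space. Neiss and Pickl derived this lift from the $N$ particle Liouville equation by counting the particles outside the mean field state. We give a short, self-contained proof of their theorem. The time derivative of the counting functional is written as a single scalar product, which is estimated by the Cauchy--Schwarz inequality and one integration by parts. The proof needs no frequency cutoff and no second derivatives of the mean field solution. It also improves the error from $N^{-\lambda}+N^{-(1-\lambda)/4}$ to $N^{-\lambda}+N^{-(1-\lambda)}$.
\end{abstract}

\section{Introduction}

A large system of weakly coupled Newtonian particles is approximately described by the Vlasov equation. For bounded Lipschitz forces this is classical \cite{BH,Dob}. Singular forces have been approached through estimates on trajectories \cite{HJ,LP} and more recently by duality \cite{DJ,NN}. These results concern probability distributions on phase space.

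Fr\"ohlich, Knowles and Schwarz \cite{FKS} and Neiss \cite{Neiss} write the density as $f=|\alpha|^2$ and obtain a Hamiltonian equation for the complex function $\alpha$. Neiss and Pickl \cite[Thm.~4.8]{NP} proved a mean field limit at this level, where the phase of $\alpha$ matters. They use Pickl's counting method for bosons \cite{Pickl}. The obstacle is that the pair interaction is a first order differential operator, hence unbounded. Their proof expands the derivative of the counting functional into eight terms, recombines them using shifted counting operators, and cuts off the velocity frequencies. Removing the cutoff requires second derivative bounds for both the microscopic and the nonlinear equation. We know of no simpler proof in the later literature.

Our argument rests on two observations. First, all weights can be taken to be functions of the number of excited particles among particles $3,\dots,N$. Such weights commute with the interaction of particles $1$ and $2$ and with derivatives in their variables. Nothing has to be shifted, and the derivative of the functional becomes one scalar product (Lemma~\ref{lem:derivative}). Second, if $p_1$ projects the first particle onto $\alpha$ and $q_1=1-p_1$, then
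\[
\norm{\nabla_{v_1}u}^2\le\norm{\nabla_v\alpha}^2\norm u^2+2\norm{q_1u}\,\norm{\Delta_{v_1}u}.
\]
On states with few excitations $q_1u$ is small, so the interaction acts on them like a bounded operator, up to a small error. This inequality replaces both the cutoff and the second derivative theory of the nonlinear equation.

Several ingredients are borrowed. The counting functional and the use of mutually inverse weights in the Cauchy--Schwarz inequality are from \cite{Pickl}. Identity \eqref{eq:split} below is a recentred form of \cite[Lem.~4.5]{NP}, and uniform derivative bounds for the Liouville equation appear in \cite[Lem.~3.4]{NP}. Centring the interaction in both variables is customary in Bogoliubov theory \cite{MPP,BPPS}. Anapolitanos and Hott \cite{AH} interpolate between condensation and higher derivatives in order to strengthen the topology of the Hartree limit. Everything we need from these sources is proved here.

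Section~\ref{sec:hierarchy} introduces the equations, Section~\ref{sec:bounds} bounds the derivatives of their solutions, and Section~\ref{sec:limit} proves the limit. The final Gronwall bound in \cite[Thm.~4.8]{NP} is printed without the initial value of the functional. We restore this term and show in Remark~\ref{rmk:example} that it is necessary.

\section{Hierarchy of equations}\label{sec:hierarchy}

Let $d\ge1$, $N\ge2$ and $z=(x,v)\in\R^{2d}$. As in \cite{NP}, the potential $\Gamma\in C^3(\R^d;\R)$ is even and satisfies
\begin{equation}\label{Pot}\tag{Pot}
C_\Gamma=\max_{k=1,2,3}\norm{\D^k\Gamma}_\infty<\infty .
\end{equation}
Vectors and tensors carry Euclidean norms. Unlabelled norms and scalar products of functions are those of $L^2$, and $H^k=W^{k,2}$.

\subsection{The dynamical systems}

\subsubsection{Classical Vlasov system}

The Vlasov equation for a probability density $f$ reads
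\begin{equation}\label{Vl}\tag{Vl}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=-\nabla\Gamma*\rho,\qquad \rho=\int f\dd v .
\end{equation}
In the underlying particle system, particle $j$ feels the force
\[
F_j=-\frac1{N-1}\sum_{k\ne j}\nabla\Gamma(x_j-x_k).
\]

\subsubsection{Hamilton Vlasov system}

For a complex function $\alpha\in H^1(\R^{2d})$, define $\rho$ and $F$ from $f=|\alpha|^2$, and put
\[
J=\int\bar\alpha\,\nabla_v\alpha\dd v,\qquad K=\nabla\Gamma*J=\sum_l\partial_l\Gamma*J_l .
\]
Both are purely imaginary, and $\norm J_{L^1}\le\norm\alpha\norm{\nabla_v\alpha}$. The Hamiltonian Vlasov equation is
\begin{equation}\label{HVl}\tag{HVl}
\partial_t\alpha=-v\cdot\nabla_x\alpha+\bar A\alpha,\qquad \bar A=-F\cdot\nabla_v-K .
\end{equation}
In \cite{NP} the function $K$ is written with a Poisson bracket, as $\Gamma*[\bar\alpha,\alpha]$. The two expressions agree because $\int[\bar\alpha,\alpha]\dd v=\nabla_x\cdot J$.

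The microscopic equation is the Liouville equation for a complex function $\alpha_N$ on $\R^{2dN}$:
\begin{equation}\label{HLv}\tag{HLv$^N$}
\partial_t\alpha_N=-\sum_jv_j\cdot\nabla_{x_j}\alpha_N+\frac1{N-1}\sum_{i<j}A_{ij}\alpha_N ,
\end{equation}
where
\[
A_{ij}=\nabla\Gamma(x_i-x_j)\cdot(\nabla_{v_i}-\nabla_{v_j})=A_{ji}.
\]
As in \cite{NP}, $\alpha_N$ is always symmetric under permutations of the particles. The operators $\bar A$ and $A_{ij}$ are skew-symmetric on $H^1$.

\subsubsection{Pseudo QM system}

Let $\hat\alpha(x,\xi)$ be the unitary Fourier transform of $\alpha$ in $v$, and let $\hat V(x,\xi)=-\nabla\Gamma(x)\cdot\xi$. With $\hat z=(x,\xi)$, the last two equations become
\begin{align}
\mi\partial_t\hat\alpha&=\bigl(\nabla_x\cdot\nabla_\xi+\hat V*|\hat\alpha|^2\bigr)\hat\alpha,\label{HHt}\tag{HHt}\\
\mi\partial_t\hat\alpha_N&=\Bigl(\sum_j\nabla_{x_j}\cdot\nabla_{\xi_j}+\frac1{N-1}\sum_{i<j}\hat V(\hat z_i-\hat z_j)\Bigr)\hat\alpha_N.\label{PsQM}\tag{PsQM$^N$}
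\end{align}

\subsection{Relation between the systems}

The map $\alpha\mapsto|\alpha|^2$ takes \eqref{HVl} to \eqref{Vl}. The Fourier transform carries the projection onto $\alpha$ to the projection onto $\hat\alpha$, and the spaces $\mathcal M^k$ of \cite{NP} are by definition the images of $H^k$. A counting estimate for \eqref{HVl} and \eqref{HLv} is therefore the same statement as one for \eqref{HHt} and \eqref{PsQM}. We work in phase space throughout.

By a \emph{solution} we mean a distributional solution on $t\ge0$ that is continuous in $L^2$ and locally bounded in $H^1$. Integration by parts in $v$ gives
\[
\norm{J[\alpha]-J[\tilde\alpha]}_{L^1}\le\norm{\alpha-\tilde\alpha}\bigl(\norm{\nabla_v\alpha}+\norm{\nabla_v\tilde\alpha}\bigr).
\]
Hence, along a solution, $F$, $K$ and their $x$-derivatives are continuous in $t$ for the supremum norm. The same inequality shows that our class contains the solutions of \cite{NP}, which are $L^2$ limits of classical solutions with local $H^1$ bounds.

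\section{Global bounds for regular potentials}\label{sec:bounds}

Both equations are transport equations, and we use only the following standard fact about them.

\begin{lem}[Duhamel formula]\label{lem:duhamel}
Let $\bb(t,y)$ be a continuous, divergence free vector field on $\R^n$ with $\D_y\bb$ continuous and bounded, and let $Z_t$ be its flow. Let $K(t,y)$ be continuous and purely imaginary. Then
\[
(U(t)w)(Z_t(y))=w(y)\exp\Bigl(-\int_0^tK(s,Z_s(y))\dd s\Bigr)
\]
defines a strongly continuous family of unitary operators on $L^2$. Suppose that $w,r\in L^\infty_{t,\mathrm{loc}}L^2$, that $w$ is weakly continuous, and that $\partial_tw+\bb\cdot\nabla w+Kw=r$ in distributions. Then
\[
U(t)^*w(t)=w(0)+\int_0^tU(s)^*r(s)\dd s .
\]
In particular, $w$ is continuous in $L^2$ and $\norm{w(t)}\le\norm{w(0)}+\int_0^t\norm{r(s)}\dd s$.
\end{lem}

\begin{proof}
The map $(t,y)\mapsto(t,Z_t(y))$ is a measure preserving $C^1$ change of variables that turns $\partial_t+\bb\cdot\nabla$ into $\partial_t$. The exponential is an integrating factor of modulus one.
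\end{proof}

Equation \eqref{HVl} has this form with $\bb=(v,F)$, and \eqref{HLv} has it with $\bb=(v_j,F_j)_{j\le N}$ and $K=0$. Thus both preserve the $L^2$ norm. The solution of \eqref{HLv} is the initial datum composed with the backward Newtonian flow. This flow commutes with permutations and, by \eqref{Pot}, is $C^2$ with first and second derivatives bounded on compact time intervals. So symmetry is preserved, and $H^2$ data give solutions locally bounded in $H^2$. The next lemma makes the bound independent of $N$.

\begin{lem}[Derivative bounds]\label{lem:bounds}
Let $\alpha$ and $\alpha_N$ solve \eqref{HVl} and \eqref{HLv} with normalized data $\mathring\alpha\in H^1$ and $\mathring\alpha_N\in H^2$, the latter symmetric. Suppose that, for some $M\ge1$,
\begin{equation}\label{In}\tag{In}
\norm{\nabla\mathring\alpha}\le M,\qquad\norm{\D^1_{z_1}\mathring\alpha_N}\le M,\qquad\norm{\D^2_{(z_1,z_2)}\mathring\alpha_N}\le M .
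\end{equation}
Then $\alpha_N$ is continuous in $H^1$, and with $\kappa=1+2dC_\Gamma$,
\[
\norm{\nabla_v\alpha(t)},\ \norm{\Delta_{v_1}\alpha_N(t)}\ \le\ \Lambda(t):=dMe^{3\kappa t}.
\]
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:duhamel} to derivatives of the solutions. These are weakly continuous in time, being locally bounded in $L^2$ and continuous as distributions. The lemma then also gives their strong continuity.

For the $N$ particle field $\bb$ and any multi-index $\gamma$ with $1\le|\gamma|\le2$,
\[
\sum_{i=1}^{2dN}\norm{\partial^\gamma\bb_i}_\infty\le\kappa .
\]
Indeed, the components $v_j$ contribute at most $1$. A given particle occurs in $2(N-1)$ of the summands of $F_1,\dots,F_N$, and each of these contributes at most $dC_\Gamma/(N-1)$.

Let $E(t)=\max_{1\le|\gamma|\le2}\norm{\partial^\gamma\alpha_N(t)}$. Each such derivative involves at most two particles, so $E(0)\le M$ by symmetry. The function $\partial^\gamma\alpha_N$ solves the transport equation with source $-[\partial^\gamma,\bb\cdot\nabla]\alpha_N$. By the Leibniz rule, this source is a sum of at most three terms $-\partial^{\gamma'}\bb\cdot\nabla\partial^{\gamma-\gamma'}\alpha_N$ with $\gamma'\ne0$, each of norm at most $\kappa E$. Hence $E(t)\le M+3\kappa\int_0^tE$, and so $E(t)\le Me^{3\kappa t}$.

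Similarly, let $E_1(t)=\max_{|\gamma|=1}\norm{\partial^\gamma\alpha(t)}$. The source for $\partial_{v_l}\alpha$ is $-\partial_{x_l}\alpha$, and the source for $\partial_{x_l}\alpha$ is $-\partial_lF\cdot\nabla_v\alpha-(\partial_lK)\alpha$. Since $\norm\rho_{L^1}=1$ and each component of $J$ has $L^1$ norm at most $E_1$, both sources have norm at most $\kappa E_1$. Hence $E_1(t)\le Me^{\kappa t}$.
\end{proof}

\begin{rmk}[Well-posedness]
The mean field theorem concerns given solutions, so this remark is not used below. We include it to show that \eqref{HVl} has exactly one solution for each normalized $\mathring\alpha\in H^1$.

For a bounded Lipschitz force, \eqref{Vl} has a unique self-consistent flow $Z_t=(X_t,V_t)$ with initial density $|\mathring\alpha|^2$ \cite{BH,Dob}. By Lemma~\ref{lem:duhamel}, the solutions of \eqref{HVl} are the functions $(e^{\mi\theta_t}\mathring\alpha)\circ Z_t^{-1}$ with $\theta_t=\mi\int_0^tK(s,X_s)\dd s$. With $G_s=(\D_vZ_s^{-1})^T\circ Z_s$, the chain rule turns this condition into
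\[
\theta_t(z)=-\int_0^t\!\!\int\nabla\Gamma\bigl(X_s(z)-X_s(z')\bigr)\cdot\Bigl[G_s\bigl(\Im(\bar{\mathring\alpha}\nabla\mathring\alpha)+|\mathring\alpha|^2\nabla\theta_s\bigr)\Bigr](z')\dd z'\dd s .
\]
This is a \emph{linear} Volterra equation in $C^1_b$. Its kernel is bounded on compact time intervals, because $\D Z_s^{\pm1}$ are. The Neumann series gives its unique global solution.
\end{rmk}

\section{Mean field limit}\label{sec:limit}

Let $\alpha$, $\alpha_N$ and $\Lambda$ be as in Lemma~\ref{lem:bounds}. Fix $0\le\lambda<1$ and put $L=N^\lambda\ge1$. We mostly suppress the time variable and write $\Ex T=\SP{\alpha_N}{T\alpha_N}$.

\begin{defn}[Counting operators]
Let $p_j$ be the orthogonal projection onto $\alpha(t)$ in the variable $z_j$, and let $q_j=1-p_j$. Put
\[
\cN=\sum_{j=1}^Nq_j,\qquad S=\sum_{j=3}^Nq_j,\qquad P=p_1p_2,\qquad Q=q_1q_2 .
\]
With $m(k)=\min\{k/L,1\}$, the \emph{counting functional} is
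\[
\beta_N(t)=\Ex{m(\cN)} .
\]
\end{defn}

The operator $m(\cN)$ is the one denoted $\mathfrak m_\lambda^{\hat\alpha(t)}$ in \cite{NP}. The $q_j$ commute with each other and preserve $H^1$. \emph{Functions of $S$ commute with every operator that acts only on particles $1$ and $2$.} Since $\alpha_N$ is symmetric, averaging over the indices gives, for every function $h\ge0$,
\begin{equation}\label{eq:sym}
\Ex{q_1h(\cN)}=\frac{\Ex{\cN h(\cN)}}N,\qquad
\Ex{Qh(\cN)}=\frac{\Ex{\cN(\cN-1)h(\cN)}}{N(N-1)}\le\frac{\Ex{\cN^2h(\cN)}}{N^2}.
\end{equation}

Let $\bar A_j$ denote $\bar A$ acting on $z_j$, and define the centred interaction
\[
W=A_{12}-\bar A_1-\bar A_2+c,\qquad c=\SP\alpha{\bar A\alpha}\in\mi\R .
\]

\begin{lem}[Centred interaction]\label{lem:W}
The operator $W$ is skew-symmetric on $H^1$, and $WP=QWP$. If $u\in H^1$ is symmetric in $z_1,z_2$, then
\[
\norm{Wu}\le4C_\Gamma\bigl(\norm{\nabla_{v_1}u}+\Lambda\norm u\bigr),\qquad\norm{WPu}\le8C_\Gamma\Lambda\norm u .
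\]
\end{lem}

\begin{proof}
Each summand of $W$ is skew-symmetric. Integrating out $z_2$ gives $p_2A_{12}p_2=\bar A_1p_2$ and $p_2\bar A_2p_2=cp_2$. Hence $p_2Wp_2=0$, and likewise $p_1Wp_1=0$. Thus $p_1WP=p_2WP=0$, which means $WP=QWP$.

The first bound follows from $|F|\le C_\Gamma$, $|K|\le C_\Gamma\Lambda$ and $|c|\le2C_\Gamma\Lambda$. For the second, apply the first to $Pu$ and use $\norm{\nabla_{v_1}Pu}\le\Lambda\norm u$.
\end{proof}

\begin{lem}[Time derivative]\label{lem:derivative}
The function $\beta_N$ is $C^1$, and
\begin{equation}\label{eq:derivative}
\beta_N'=N\Re\SP{m(\cN)\alpha_N}{W\alpha_N}=\frac NL\Re\SP{Q\alpha_N}{(a_+W+a_-WP)\alpha_N},
\end{equation}
where $a_\pm$ are functions of $S$ with $0\le a_\pm\le\chi:=\one_{\{S<L\}}$.
\end{lem}

\begin{proof}
Let $U(t)$ be the propagator of Lemma~\ref{lem:duhamel} with the coefficients $F,K$ of the solution $\alpha$, and let $U_N=U^{\otimes N}$. Since $\alpha(t)=U(t)\mathring\alpha$, the operator $U_N^*m(\cN)U_N$ does not depend on time. The function $\alpha_N$ solves the transport equation of $U_N$ with source
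\[
r=\frac1{N-1}\sum_{i<j}(A_{ij}-\bar A_i-\bar A_j)\alpha_N ,
\]
which is continuous in $L^2$. By Lemma~\ref{lem:duhamel}, $U_N^*\alpha_N$ is $C^1$ with derivative $U_N^*r$. Hence $\beta_N'=2\Re\SP{m(\cN)\alpha_N}r$. All pairs $i<j$ contribute equally, and the imaginary constant $c$ contributes nothing. This proves the first equality.

The operator $\cN$ equals $S+2$ on the range of $Q$, equals $S$ on the range of $P$, and equals $S+1$ on the orthogonal complement of both. Therefore
\begin{equation}\label{eq:split}
m(\cN)=m(S+1)+L^{-1}(a_+Q-a_-P),
\end{equation}
where $a_+=L\,(m(S+2)-m(S+1))$ and $a_-=L\,(m(S+1)-m(S))$ lie between $0$ and $\chi$. Insert this into the first equality. The term $m(S+1)$ drops out, since it is self-adjoint and commutes with the skew-symmetric $W$. The term with $Q$ already has the required form. For the last term, Lemma~\ref{lem:W} gives
\[
-\Re\SP{a_-P\alpha_N}{W\alpha_N}=\Re\SP{\alpha_N}{a_-WP\alpha_N}=\Re\SP{Q\alpha_N}{a_-WP\alpha_N}.\qedhere
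\]
\end{proof}

\begin{lem}[Gradient bound]\label{lem:gradient}
If $u\in H^1$ and $\Delta_{v_1}u\in L^2$, then
\[
\norm{\nabla_{v_1}u}^2\le\norm{\nabla_v\alpha}^2\norm u^2+2\norm{q_1u}\,\norm{\Delta_{v_1}u}.
\]
\end{lem}

\begin{proof}
Expand the square, drop the term $\norm{\nabla_{v_1}q_1u}^2$, and integrate by parts:
\[
\norm{\nabla_v\alpha}^2\norm{p_1u}^2=\norm{\nabla_{v_1}u-\nabla_{v_1}q_1u}^2\ge\norm{\nabla_{v_1}u}^2+2\Re\SP{\Delta_{v_1}u}{q_1u}.\qedhere
\]
\end{proof}

\begin{thm}[Mean field limit]\label{thm:main}
Assume \eqref{Pot}. Let $\mathring\alpha\in H^1(\R^{2d})$ and $\mathring\alpha_N\in H^2(\R^{2dN})$ be normalized, with $\mathring\alpha_N$ symmetric, and suppose that \eqref{In} holds for some $M\ge1$. Let $\alpha$ and $\alpha_N$ be the corresponding solutions of \eqref{HVl} and \eqref{HLv}; equivalently, let $\hat\alpha$ and $\hat\alpha_N$ solve \eqref{HHt} and \eqref{PsQM}. For $0\le\lambda<1$ put
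\[
\delta_N=N^{-\lambda}+N^{-(1-\lambda)},\qquad B(t)=50\,d\,C_\Gamma M\,e^{3(1+2dC_\Gamma)t},\qquad I(t)=\int_0^tB(\tau)\dd\tau .
\]
Then, for all $N\ge2$ and $t\ge0$,
\begin{equation}\label{eq:main}
|\beta_N(t)-\beta_N(0)|\le\int_0^tB(\tau)\beta_N(\tau)\dd\tau+\delta_NI(t)\le\bigl(\beta_N(0)+\delta_N\bigr)\bigl(e^{I(t)}-1\bigr).
\end{equation}
The same holds with any larger number in place of $\delta_N$.
\end{thm}

\begin{rmk}[Comparison]
The hypotheses of \cite[Thm.~4.8]{NP} are these, together with $\norm{\mathring\alpha}_{H^2}\le M$. Replacing $\delta_N$ by $\varepsilon_N=N^{-\lambda}+N^{-(1-\lambda)/4}$ gives the integral inequality of that theorem for all data, with $B_{1,M}=B_{2,M}=B$. Its second inequality, the bound by $\varepsilon_NI(t)e^{I(t)}$, follows when $\beta_N(0)=0$, because $e^I-1\le Ie^I$. For general data that bound fails; see Remark~\ref{rmk:example}.

For product data with $\mathring\alpha\in H^2$, the choice $\lambda=1/2$ shows that the fraction of excited particles, $\Ex\cN/N\le\beta_N$, is $O(N^{-1/2})$. The best rate obtainable from $\varepsilon_N$ is $N^{-1/5}$.
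\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$ and write $\beta=\beta_N(t)$. Introduce the weight $g=\sqrt{(S+2)/L}$ and the vectors
\[
u=g\chi\,\alpha_N,\qquad y=\frac NL\,g^{-1}\chi\,Q\alpha_N .
\]
The operators $g$, $\chi$ and $a_\pm$ are functions of $S$. So $u$ is symmetric in $z_1,z_2$, and \eqref{eq:derivative} reads $\beta_N'=\Re\SP y{a_+Wu+a_-WPu}$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:CS}
|\beta_N'|\le4C_\Gamma\norm y\bigl(\norm{\nabla_{v_1}u}+3\Lambda\norm u\bigr).
\end{equation}

On the range of $\chi$ we have $\cN\le S+2<L+2\le3L$. In particular $g^2\chi\le3$. Moreover $S+2=\cN$ on the range of $Q$, and $k\,\one_{\{k<3L\}}\le3L\,m(k)$. Together with \eqref{eq:sym} and Lemma~\ref{lem:bounds}, this gives
\begin{align*}
\norm y^2&=\tfrac{N^2}L\Ex{Q\chi(S+2)^{-1}}\le\tfrac1L\Ex{\cN\one_{\{\cN<3L\}}}\le3\beta,\\
\norm{q_1u}^2&\le3\Ex{q_1\one_{\{\cN<3L\}}}=\tfrac3N\Ex{\cN\one_{\{\cN<3L\}}}\le9\beta L/N,\\
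\norm u^2&\le\Ex{m(S)}+2/L\le\beta+2/L,\\
\norm{\Delta_{v_1}u}&=\norm{g\chi\,\Delta_{v_1}\alpha_N}\le\sqrt3\,\Lambda .
\end{align*}
Since $\Lambda\ge1$, Lemma~\ref{lem:gradient} now yields
\[
\norm{\nabla_{v_1}u}\le\Lambda\norm u+4\Lambda(\beta L/N)^{1/4}.
\]
Substituting into \eqref{eq:CS} and using Young's inequality, we obtain
\begin{align*}
|\beta_N'|&\le16\sqrt3\,C_\Gamma\Lambda\Bigl(\sqrt{\beta(\beta+2/L)}+\beta^{3/4}(L/N)^{1/4}\Bigr)\\
&\le16\sqrt3\,C_\Gamma\Lambda\Bigl(\frac74\beta+\frac1L+\frac L{4N}\Bigr)\le B(t)\,(\beta+\delta_N).
\end{align*}
Integration gives the first inequality in \eqref{eq:main}. Gronwall's lemma gives $\beta_N(t)+\delta_N\le(\beta_N(0)+\delta_N)e^{I(t)}$, and hence the second. Both steps remain valid if $\delta_N$ is increased.
\end{proof}

\begin{rmk}[The initial value cannot be omitted]\label{rmk:example}
Let $0<\lambda<1$. A bound
\[
|\beta_N(t)-\beta_N(0)|\le\varepsilon_N\Bigl(\int_0^tB_{2,M}\Bigr)\exp\int_0^tB_{1,M}
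\]
for all admissible data would force $\beta_N'(0)\to0$ as $N\to\infty$. The following data violate this.

Take $d=1$, $\Gamma=-\cos$, $\mathring\alpha=\pi^{-1/2}e^{-(x^2+v^2)/2}$ and $\eta=(x+v)\mathring\alpha$. Then $\mathring\alpha$ and $\eta$ are orthonormal, and a Gaussian integral gives
\[
\omega:=\SP{\eta\otimes\eta}{A_{12}\,\mathring\alpha\otimes\mathring\alpha}=\tfrac12e^{-1/2}.
\]
Let $\psi_k$ be the normalized symmetrization of $\eta^{\otimes k}\otimes\mathring\alpha^{\otimes(N-k)}$. For large $N$, set $\mathring\alpha_N=(\psi_k+\psi_{k+2})/\sqrt2$ with $k=\lfloor L\rfloor-2$. In each variable this state lies in the span of $\mathring\alpha$ and $\eta$, so the derivative bounds hold with $M$ independent of $N$. Since $W$ commutes with $S$, the first equality in \eqref{eq:derivative} gives
\[
\beta_N'(0)=\frac NL\Re\SP{Q\psi_{k+2}}{WP\psi_k}=\frac NL\,\omega\,\norm{Q\psi_{k+2}}\,\norm{P\psi_k}.
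\]
Here $\norm{Q\psi_{k+2}}\sim L/N$ and $\norm{P\psi_k}\to1$. Thus $\beta_N'(0)\to\omega>0$.
\end{rmk}

\end{document}
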